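# Self-normalized tests and confidence intervals for nondifferentiable functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns inference on a functional that need not be differentiable, such as the supremum norm of a mean function, a maximum of many means, or an eigenvalue of unknown multiplicity. The ordinary bootstrap fails for such functionals. Existing repairs need a tuning sequence, give up part of the level or the sample, or are limited to special functionals. We construct a self-normalized confidence interval for every difference of two convex functionals on a Banach space. It uses only sequential estimates and a few evaluations of the functional. The interval is valid in finite samples under exchangeability, and uniformly valid in large samples under an invariance principle. Wherever the two convex parts are differentiable, it is asymptotically exact and coincides with the interval that uses the true derivative. The main tool is a convexity inequality that replaces the delta method.

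## 1 Introduction

This paper develops inference for a quantity $\varphi(\theta)$ when $\theta$ is estimated from dependent, possibly functional, data and $\varphi$ may have kinks. Examples are relevant hypotheses in the supremum norm, moment inequalities, and eigenvalues that may be tied. The limit law of the plug-in estimator changes discontinuously at a kink, and the bootstrap is inconsistent there (Dümbgen, 1993; Fang and Santos, 2019).

The goal is a confidence interval that

1. keeps its level uniformly, including at and near kinks;
2. loses nothing to the nondifferentiability at points where the functional is smooth;
3. needs neither a long-run covariance estimator nor a tuning sequence.

Earlier procedures meet parts of this list. The rescaled bootstrap of Dümbgen (1993) and the numerical delta method of Hong and Li (2018) need a step size tuned to the sample size. Their uniform validity is one-sided and is established for convex $\varphi$. Moment selection (Andrews and Soares, 2010), estimated extremal sets (Dette, Kokot and Aue, 2020) and the tie-respecting bootstrap for eigenvalues (Hall, Lee, Park and Paul, 2009) need a threshold. The two-step test of Romano, Shaikh and Wolf (2014) spends part of the level on a preliminary confidence set. The test of Cox and Shi (2023) has no tuning sequence, but it treats finitely many inequalities and needs a consistent covariance estimator. As far as we know, no procedure with all three properties was available, even for the supremum norm of a mean function or for one eigenvalue of a covariance operator.

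Our starting point is the approach of Aue, Dette and Rice (2019) to relevant differences between eigenfunctions, which builds on Shao (2010) and Dette, Kokot and Volgushev (2020). Their idea is that the sequential estimator fluctuates around the full-sample estimator with the same intractable covariance as the estimation error. Comparing the two cancels that covariance. The cancellation is obtained after linearizing the functional, which is why they assume distinct eigenvalues.

Two recent papers extend self-normalization to functional parameters and to nonsmooth statistics. Zhang and Shao (2026) split the sample. Bastian (2026), the work closest to ours, smooths the supremum norm and obtains a pivotal test for relevant changes. He corrects the smoothing bias using expansions for isolated nondegenerate extrema and for extremal sets of positive measure.

We keep the sequential comparison and dispense with the linearization. The result has two main features. First, an explicit second-difference correction makes the comparison valid for all convex functionals, and for differences of them. No condition is placed on extremal sets, eigenvalue spacings or dimension. Second, the correction vanishes for linear functionals, so it costs nothing asymptotically at smooth points. The three requirements are therefore met together.

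Several ingredients are known. Ranking a statistic among exchangeable replicates goes back to Dwass (1957) and Hartigan (1969); see also Canay, Romano and Shaikh (2017). Orthogonal contrasts of a partial sum process are standard in autocorrelation robust inference (Müller, 2007). The first difference in (2.3) is a version of the numerical delta method, and $\psi^+$ below is a reflected percentile bootstrap. The new ingredient is the correction term and the inequality (2.6) that it satisfies.

Section 2 gives the procedure and its properties. Section 3 shows that the correction is necessary. Section 4 treats two problems for functional time series, Section 5 concludes, and Section 6 contains the remaining proofs.

## 2 Testing relevant hypotheses without differentiability

Let $\mathbb B$ be a separable Banach space and $\theta\in\mathbb B$. Let

$$\varphi=\varphi_1-\varphi_2,$$

where $\varphi_1,\varphi_2:\mathbb B\to\mathbb R$ are continuous and convex. We seek a confidence interval for $\varphi(\theta)$ and a test of

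$$H_0:\varphi(\theta)\le\Delta\qquad\text{versus}\qquad H_1:\varphi(\theta)>\Delta.\tag{2.1}$$

A continuous linear functional $g$ is a subgradient of a convex function $\psi$ at $\theta$ if $\psi(\theta+z)\ge\psi(\theta)+\langle g,z\rangle$ for all $z$. Subgradients exist by the Hahn–Banach theorem. Throughout, $g_i$ denotes a subgradient of $\varphi_i$ at $\theta$. Subgradients appear only in the analysis and are never computed.

### 2.1 Construction of the interval

Let $\hat\theta_k$ be the estimator of $\theta$ based on the first $k$ of $n$ observations. Fix integers $K\ge1$ and $1\le r\le(K+1)/2$, and put

$$m=K+1,\qquad \alpha=r/m,\qquad n_k=\lfloor kn/m\rfloor.$$

For example, $K=19$ and $r=1$ give $\alpha=0.05$. Define

$$Z_0=\hat\theta_n-\theta,\qquad Z_k=\sqrt{\frac{k(k+1)}{m}}\,\big(\hat\theta_{n_k}-\hat\theta_{n_{k+1}}\big),\quad k=1,\dots,K.\tag{2.2}$$

The contrasts $Z_1,\dots,Z_K$ are observable and play the role of the self-normalizer.

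Fix a constant $s>2$. For a convex function $\psi$, let $\psi^+(x,z)=\psi(x-z)$ and

$$\psi^-(x,z)=\psi(x)-\frac{\psi(x+sz)-\psi(x-sz)}{2s}-\frac{\psi(x+sz)-2\psi(x)+\psi(x-sz)}{2(s-2)}.\tag{2.3}$$

Collecting terms gives

$$\psi^-(x,z)=\frac{s-1}{s-2}\,\psi(x)-\frac{(s-1)\psi(x+sz)+\psi(x-sz)}{s(s-2)}.\tag{2.4}$$

The choice $s=3$ yields $\psi^-(x,z)=2\psi(x)-\frac23\psi(x+3z)-\frac13\psi(x-3z)$. For linear $\psi$, both $\psi^-$ and $\psi^+$ equal $\psi(x)-\psi(z)$.

Now put

$$\ell_k=\varphi_1^-(\hat\theta_n,Z_k)-\varphi_2^+(\hat\theta_n,Z_k),\qquad u_k=\varphi_1^+(\hat\theta_n,Z_k)-\varphi_2^-(\hat\theta_n,Z_k).\tag{2.5}$$

Let $L$ be the $r$th smallest of $\ell_1,\dots,\ell_K$ and $U$ the $r$th largest of $u_1,\dots,u_K$. The confidence interval is $[L,U]$, and $H_0$ is rejected if $L>\Delta$. Interchanging $\varphi_1$ and $\varphi_2$ turns $L$ into $-U$, so it suffices to prove statements about $L$.

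The next result bounds $\psi^-$ by a difference of one unobservable score, evaluated at the estimation error and at the contrast.

**Proposition 2.1.** *Let $\psi$ be convex, $f(z)=\psi(\theta+z)-\psi(\theta)$ and*

$$S_f(z)=\frac{(s-1)f(z)+f(-z)}{s-2}.$$

*Then, for all $y,z\in\mathbb B$,*

$$\psi^-(\theta+y,z)-\psi(\theta)\le S_f(y)-S_f(z).\tag{2.6}$$

*Proof.* Write $\pm z=\frac1s(y\pm sz)+\frac1s(-y)+(1-\frac2s)\cdot0$. Since $f$ is convex and $f(0)=0$,

$$f(y+sz)\ge sf(z)-f(-y),\qquad f(y-sz)\ge sf(-z)-f(-y).\tag{2.7}$$

The coefficients in (2.4) sum to one, so the left side of (2.6) equals $f^-(y,z)$. Inserting (2.7) gives

$$f^-(y,z)\le\frac{(s-1)f(y)}{s-2}-\frac{(s-1)f(z)+f(-z)-f(-y)}{s-2}=S_f(y)-S_f(z).\qquad\square$$

**Theorem 2.1.** *Let $Z_0=\hat\theta_n-\theta$. Let $Z_1,\dots,Z_K$ be any random elements such that the law of $(Z_0,\dots,Z_K)$ is invariant under a transitive group of permutations of the indices. Exchangeability is sufficient. Then*

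$$\mathbb P\big(L>\varphi(\theta)\big)\le\alpha\qquad\text{and}\qquad\mathbb P\big(U<\varphi(\theta)\big)\le\alpha.$$

*Proof.* Let $f_1(z)=\varphi_1(\theta+z)-\varphi_1(\theta)$ and $S(z)=S_{f_1}(z)-\langle g_2,z\rangle$. The subgradient inequality gives $\varphi_2^+(\hat\theta_n,Z_k)\ge\varphi_2(\theta)+\langle g_2,Z_0-Z_k\rangle$. Together with (2.6), this yields

$$\ell_k-\varphi(\theta)\le S(Z_0)-S(Z_k),\qquad k=1,\dots,K.\tag{2.8}$$

Let $E_i$ be the event that $S(Z_i)>S(Z_k)$ for at least $m-r$ indices $k\in\{0,\dots,K\}$. If $L>\varphi(\theta)$, then at least $m-r$ of the $\ell_k$ exceed $\varphi(\theta)$, so $E_0$ occurs.

At most $r$ of the events $E_0,\dots,E_K$ occur together. Indeed, the smallest of any $r+1$ scores exceeds at most $m-r-1$ scores. The events have equal probabilities by invariance, so $\mathbb P(E_0)\le r/m$. $\square$

**Remark 2.1** (Finite samples and the bootstrap).

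(1) Let $\hat\theta_k$ be the mean of iid Gaussian observations, and let $m$ divide $n$. Then the variables (2.2) are iid, by the calculation in Proposition 2.2 below. Theorem 2.1 applies for every covariance operator.

(2) Gaussianity can be replaced by symmetry. Let $m$ be a power of two, and let $\theta+\xi_1,\dots,\theta+\xi_m$ be block estimates with independent symmetric errors, whose laws may differ. Let $h_0\equiv1,h_1,\dots,h_K$ be the Walsh functions on the blocks. Take the average of the block estimates as $\hat\theta_n$, and use $Z_k=m^{-1}\sum_ih_k(i)\xi_i$, which is observable for $k\ge1$. Multiplying each $\xi_i$ by $h_l(i)$ preserves the joint law and permutes the $Z_k$. These permutations form a transitive group. Thus Theorem 2.1 extends the coverage bound in Hartigan's typical value theorem from linear functionals to differences of convex functionals.

(3) Suppose that an independent copy $Z^*$ of $Z_0$ can be simulated. Let $L_\infty$ be the conditional lower $\alpha$-quantile of $\ell$ computed from $Z^*$. By (2.8), $L_\infty>\varphi(\theta)$ implies $\mathbb P(S(Z^*)\ge S(Z_0)\mid Z_0)<\alpha$, an event of probability at most $\alpha$. For linear $\varphi$, $L_\infty$ is the basic bootstrap bound.

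### 2.2 Justification for dependent data

The law of the data, the parameter $\theta$, and the functionals $\varphi_1,\varphi_2$ may now depend on $n$. Hence the bounds below hold uniformly over any class of models in which every sequence has a subsequence satisfying the assumptions.

The first assumption is the invariance principle used in self-normalization. It is needed at only $m$ time points.

**Assumption 2.1.** There is a Brownian motion $W$ in $\mathbb B$ such that

$$\big(\sqrt n(\hat\theta_{n_k}-\theta)\big)_{k=1}^m\ \xrightarrow{\mathcal D}\ \big(\tfrac mkW(\tfrac km)\big)_{k=1}^m.$$

We write $G=W(1)$.

**Assumption 2.2.** The convex functions $\varphi_1,\varphi_2$ are Lipschitz, with a constant $\Lambda$ that does not depend on $n$.

**Assumption 2.3.** The subgradients can be chosen so that $\liminf_n\operatorname{Var}\langle g_1-g_2,G\rangle>0$.

The last condition is the usual positivity of a long-run variance. It is required for just one choice of subgradients.

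**Proposition 2.2.** *Under Assumption 2.1, $\sqrt n(Z_0,\dots,Z_K)\xrightarrow{\mathcal D}(G_0,\dots,G_K)$, where the $G_k$ are independent copies of $G$.*

*Proof.* The variables $\zeta_i=\sqrt m\,\{W(i/m)-W((i-1)/m)\}$ are independent copies of $G$. By the continuous mapping theorem, the limits are

$$G_0=\frac{\zeta_1+\dots+\zeta_m}{\sqrt m},\qquad G_k=\frac{\zeta_1+\dots+\zeta_k-k\zeta_{k+1}}{\sqrt{k(k+1)}}.$$

The coefficients form the Helmert matrix, which is orthogonal. $\square$

We next compare $[L,U]$ with an oracle interval. Let

$$o_k=\varphi(\theta)+\langle g_1-g_2,Z_0-Z_k\rangle,$$

and let $L^o$ and $U^o$ be the $r$th smallest and $r$th largest of the $o_k$. These are the endpoints one would obtain if $\varphi$ were replaced by its linearization at the true parameter. Define

$$R_i(z)=\varphi_i(\theta+z)-\varphi_i(\theta)-\langle g_i,z\rangle\ge0.$$

Let $M$ be the maximum of $R_1+R_2$ over the points $Z_0$, $Z_0-Z_k$ and $Z_0\pm sZ_k$, for $1\le k\le K$.

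**Proposition 2.3.** *We have $\max\{|L-L^o|,|U-U^o|\}\le\dfrac{s-1}{s-2}\,M$.*

*Proof.* By (2.4),

$$\ell_k-o_k=\frac{s-1}{s-2}R_1(Z_0)-\frac{(s-1)R_1(Z_0+sZ_k)+R_1(Z_0-sZ_k)}{s(s-2)}-R_2(Z_0-Z_k).$$

The positive coefficient equals $(s-1)/(s-2)$, and the negative coefficients sum to $-(s-1)/(s-2)$. This bounds $|\ell_k-o_k|$ for every $k$, and hence the difference of the order statistics. $\square$

The following is the main large-sample result. Its proof is given in Section 6.2.

**Theorem 2.2.** *Let Assumptions 2.1 and 2.2 hold.*

*(a) Let $s>2$ be fixed. Then $L-\varphi(\theta)$ and $U-\varphi(\theta)$ are $O_{\mathbb P}(n^{-1/2})$. Under Assumption 2.3,*

$$\limsup_{n\to\infty}\mathbb P\big(L>\varphi(\theta)\big)\le\alpha,\qquad\limsup_{n\to\infty}\mathbb P\big(U<\varphi(\theta)\big)\le\alpha.$$

*(b) Let $s>2$, $\varphi_1$ and $\varphi_2$ be fixed, and let $\theta\to\theta_0$. Suppose that $\varphi_1$ and $\varphi_2$ are Gateaux differentiable at $\theta_0$, and that $\sigma^2=\operatorname{Var}\langle\varphi'(\theta_0),G\rangle>0$. Then*

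$$\sqrt n\,\big(L-\varphi(\theta),\,U-\varphi(\theta)\big)\xrightarrow{\mathcal D}\sigma\,\big(N_0-N_{(m-r)},\,N_0-N_{(r)}\big).$$

*Here $N_0,\dots,N_K$ are independent standard normal, and $N_{(1)}\le\dots\le N_{(K)}$ are the ordered values of $N_1,\dots,N_K$. In particular, both error probabilities converge to $\alpha$.*

*(c) Let $s=s_n\ge3$ be any sequence. For every $\varepsilon>0$,*

$$\limsup_{n\to\infty}\mathbb P\big(L>\varphi(\theta)+\varepsilon/\sqrt n\big)\le\alpha,$$

*and the corresponding bound holds for $U$.*

*(d) Let $\varphi=\varphi_1$ be convex, with $\varphi_2=0$, and let $\varphi$ and $\theta$ be fixed. Suppose that $s_n\to\infty$, that $s_n/\sqrt n\to0$, and that the directional derivative $\varphi'(\theta;G)$ has a continuous distribution function. Then $\mathbb P(L>\varphi(\theta))\to\alpha$, whether or not $\varphi$ is differentiable at $\theta$.*

Parts (a) and (b), with $s=3$ say, establish the three properties listed in the introduction. For fixed $\theta$ and $\varphi$, part (a) shows that the rejection probability of the test of (2.1) tends to zero if $\varphi(\theta)<\Delta$, and to one if $\varphi(\theta)>\Delta$. On the boundary it is asymptotically at most $\alpha$.

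**Remark 2.2** (Power and the role of $s$).

(1) In the setting of (b), let $\varphi(\theta)=\Delta+h/\sqrt n$. The power converges to $\mathbb P(N_0+h/\sigma>N_{(m-r)})$. As $K\to\infty$ with $r/m=\alpha$, this tends to $\Phi(h/\sigma-z_{1-\alpha})$. That is the power of the full-sample test with known derivative and known variance.

(2) The constant $s$ affects neither the validity of the interval nor its limit at smooth points. It matters only near kinks, where a fixed $s$ can make the interval conservative. For the lower bound on a convex functional, part (d) removes this conservativeness at each fixed parameter. Exactness along all local sequences at a kink cannot be expected, by the impossibility results of Hirano and Porter (2012).

### 2.3 Testing many inequalities at once

Theorem 2.1 does not involve the dimension, so the method also applies when there is no weak limit. Let $X_1,\dots,X_n$ be iid in $[-B,B]^p$ with mean $\theta$. Let $\hat\theta_k$ be the sample mean, let $m$ divide $n$, and take $\varphi(\theta)=\max_{j\le p}\theta_j$ and $\varphi_2=0$. Write $\sigma_j$ for the standard deviation of the $j$th coordinate.

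**Theorem 2.3.** *Let $s>2$, $B$ and $b>0$ be fixed. Suppose that $(s-1)\min_j\sigma_j-\max_j\sigma_j\ge b$ and $\log p=o(n^{1/7})$. Then both error probabilities are at most $\alpha+o(1)$, uniformly over these models.*

*Moreover, there is a constant $C=C(B,s,m)$ such that*

$$|L-\varphi(\theta)|+|U-\varphi(\theta)|=O_{\mathbb P}\Big(\sqrt{\log(2q)/n}\Big),$$

*where $q$ is the number of indices $j$ with $\varphi(\theta)-\theta_j\le C\sqrt{\log(pn)/n}$.*

The length therefore depends only on the number of nearly binding inequalities, although no inequalities are selected. The proof is in Section 6.3.

## 3 Comparison with uncorrected procedures

This section replaces the coefficient $1/\{2(s-2)\}$ of the second difference in (2.3) by a general $c\ge0$, and allows any $s\ge1$. Write $L^c$ for the resulting lower bound on a convex functional.

The choice $c=1/(2s)$ gives

$$\ell_k=\varphi(\hat\theta_n)-\frac{\varphi(\hat\theta_n+sZ_k)-\varphi(\hat\theta_n)}{s}.$$

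This is the numerical delta method, and for $s=1$ it is the basic bootstrap.

**Proposition 3.1.** *Let $\varphi$ be the Euclidean norm on $\mathbb R^p$, let $\theta=0$, and let $Z_0,\dots,Z_K$ be iid $N(0,I_p)$. Then $\mathbb P(L^c>\varphi(\theta))\to1$ as $p\to\infty$ in each of the following cases:*

*(i) $s$ and $c$ are fixed and $c<1/\{2(\sqrt{1+s^2}-1)\}$;*

*(ii) $c=1/(2s)$ and $s=o(\sqrt p)$.*

*Proof.* We have $\|Z_0\|=\sqrt p+O_{\mathbb P}(1)$ and, uniformly in $s$, $\|Z_0\pm sZ_k\|=\sqrt{1+s^2}\,\{\sqrt p+O_{\mathbb P}(1)\}$. Therefore

$$\ell_k=\sqrt p\,\big\{1-2c(\sqrt{1+s^2}-1)\big\}+O_{\mathbb P}(1+cs).$$

In case (i), the expression in braces is a positive constant. In case (ii), it is at least $1/(2s)$, because $\sqrt{1+s^2}\le s+1/2$. In both cases every $\ell_k$ tends to infinity in probability. $\square$

Thus the uncorrected method can miss with probability tending to one, even when its step size diverges. In the same model, the corrected bound misses with probability at most $\alpha$ for every $p$ and every $s>2$. The ratio of our coefficient to the necessary one in (i) is $(\sqrt{1+s^2}-1)/(s-2)$, which tends to one as $s\to\infty$.

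## 4 Application to functional time series

**Relevant differences in the supremum norm.** Let $\theta\in C[0,1]$ be the difference of the mean functions of two stationary series. Estimate it sequentially from equal fractions of the two samples, and take $\varphi=\|\cdot\|_\infty$ and $\varphi_2=0$.

**Corollary 4.1.** *Suppose that the centered series have a fixed law for which Assumption 2.1 holds, and that $\operatorname{Var}G(t)>0$ for all $t$. For fixed $s>2$,*

$$\liminf_{n\to\infty}\ \inf_{\theta\in C[0,1]}\mathbb P\big(L\le\|\theta\|_\infty\le U\big)\ge1-2\alpha.$$

*The coverage tends to $1-2\alpha$ whenever $|\theta|$ has a unique maximizer. If instead $s_n\to\infty$ and $s_n/\sqrt n\to0$, then $\mathbb P(L>\|\theta\|_\infty)\to\alpha$ for every $\theta$, including $\theta=0$.*

*Proof.* The estimation errors do not depend on $\theta$, so Assumption 2.1 holds along every sequence of parameters. A signed evaluation at a maximizer of $|\theta|$ is a subgradient. The variance of $G$ is continuous and positive, so Assumption 2.3 holds. The norm is Gateaux differentiable at $\theta$ when the maximizer is unique. The first two claims follow from Theorem 2.2(a) and (b).

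For the last claim, $\varphi'(\theta;G)$ is the maximum of $eG(t)$ over the compact set of pairs $(t,e)\in[0,1]\times\{-1,1\}$ with $e\theta(t)=\|\theta\|_\infty$. The maximum of a continuous Gaussian process with positive variance on a compact set has no atoms (Ylvisaker, 1968). Hence Theorem 2.2(d) applies. $\square$

No condition on the shape of the extremal set is needed, and the threshold $\Delta=0$ is allowed.

**Eigenvalues without a spacing condition.** Let $\mathbb B$ be the space of self-adjoint Hilbert–Schmidt operators on $L^2[0,1]$. Let $\theta$ be a covariance operator with eigenvalues $\tau_1\ge\tau_2\ge\cdots$ and orthonormal eigenfunctions $v_1,v_2,\dots$, and let $\hat\theta_k$ be the sample covariance operator.

Let $\kappa_j(A)$ be the supremum of $\operatorname{tr}(PA)$ over orthogonal projections $P$ of rank $j$, with $\kappa_0=0$. Each $\kappa_j$ is convex and $\sqrt j$-Lipschitz. By Ky Fan's maximum principle, $\tau_j=\kappa_j(\theta)-\kappa_{j-1}(\theta)$. We therefore take $\varphi_1=\kappa_j$ and $\varphi_2=\kappa_{j-1}$.

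**Corollary 4.2.** *Let $s>2$ be fixed. Consider any sequence of models that satisfies Assumption 2.1 and $\liminf_n\operatorname{Var}\langle Gv_j,v_j\rangle>0$. Then $[L,U]$ has length $O_{\mathbb P}(n^{-1/2})$ and asymptotic coverage at least $1-2\alpha$ for $\tau_j$. For a fixed model in which $\tau_j$ is simple, the coverage tends to $1-2\alpha$.*

*Proof.* The projection $\sum_{i\le j}v_i\otimes v_i$ is a subgradient of $\kappa_j$ at $\theta$. We may thus take $g_1-g_2=v_j\otimes v_j$, and Theorem 2.2(a) applies. If $\tau_j$ is simple, then $\kappa_j$ and $\kappa_{j-1}$ are differentiable at $\theta$, by the perturbation theory of isolated groups of eigenvalues (Kato, 1976). Theorem 2.2(b) then applies. $\square$

Nearly tied eigenvalues are covered. For instance, let $X_t=A_n\eta_t$, where $A_n$ converges in operator norm and the sample covariance of a fixed series $(\eta_t)$ satisfies Assumption 2.1. Then so does the sample covariance of $(X_t)$, however fast its eigenvalues merge.

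The gap $\tau_j-\tau_{j+1}$ is the value at $\theta$ of $2\kappa_j-(\kappa_{j-1}+\kappa_{j+1})$, which is again a difference of convex functionals. The same construction therefore tests the spacing condition on which inference for eigenfunctions rests.

## 5 Conclusions

Self-normalization by sequential estimates does not require differentiability. For every difference of convex functionals, a second-difference correction gives a confidence interval that is uniformly valid and that agrees with the linearized interval at smooth points. The long-run covariance is never estimated, and no constant has to change with the sample size.

Three limitations remain. With fixed $s$, the interval can be conservative near kinks. For nonconvex functionals, it depends on the chosen decomposition. Finally, the accuracy of Assumption 2.1 for a given $n$ and $K$ depends on the serial dependence, and we have not studied this numerically.

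## 6 Technical details

### 6.1 Ties in the Gaussian limit

Weak convergence controls the probabilities of closed events. We therefore need to show that replacing a strict inequality by a weak one does no harm in the limit.

**Lemma 6.1.** *Let $Y,Z$ be independent copies of a centered Gaussian element of $\mathbb B$. Let $f_1,f_2$ be convex and $\Lambda$-Lipschitz, with $f_i(0)=0$ and subgradients $g_i$ at zero. Suppose that $\operatorname{Var}\langle g_1-g_2,Z\rangle>0$. Put*

$$A=f_1^-(Y,Z)-f_2^+(Y,Z),\qquad S=S_{f_1}-g_2.$$

*Then the event $E=\{A\ge0,\ S(Y)\le S(Z)\}$ has probability zero.*

*Proof.* By (2.8), $A\le S(Y)-S(Z)$. On $E$, therefore, $S(Y)=S(Z)$ and both inequalities in (2.7) are equalities for $f_1$.

Write $F(a,b)=f_1(aY+bZ)$. A convex function that attains equality in Jensen's inequality with strictly positive weights is affine on the convex hull of the points involved. Since $s>2$, on $E$ the function $F$ is affine on each of the two triangles with vertices $(0,0)$, $(-1,0)$ and $(1,\pm s)$. On these triangles,

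$$F(a,b)=-aF(-1,0)+|b|\,F(0,\pm1).$$

For $0<b\le s/4$, the points $(-1/2,\pm b)$ lie in the respective triangles. Hence, on $E$,

$$D_b:=\frac{F(-\frac12,b)+F(-\frac12,-b)-2F(-\frac12,0)}{b}=f_1(Z)+f_1(-Z).$$

By convexity, $D_b\ge0$ everywhere. Moreover, $-Y/2\pm bZ$ has the same law as $-\sqrt{1+4b^2}\,Y/2$. The Lipschitz property gives

$$\mathbb E D_b\le\frac{\Lambda(\sqrt{1+4b^2}-1)\,\mathbb E\|Y\|}{b}\le2\Lambda b\,\mathbb E\|Y\|.$$

Letting $b\downarrow0$ shows that $f_1(Z)+f_1(-Z)=0$ almost surely on $E$.

Since $f_1\ge g_1$, this forces $f_1(\pm Z)=\pm\langle g_1,Z\rangle$, and so $S(Z)=\langle g_1-g_2,Z\rangle$. Up to a null set, $E$ is therefore contained in

$$\{S(Y)=\langle g_1-g_2,Z\rangle\}.$$

This event has probability zero, because $\langle g_1-g_2,Z\rangle$ is a nondegenerate normal variable independent of $Y$. $\square$

### 6.2 Proof of Theorem 2.2

Put $Y_k=\sqrt nZ_k$ and

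$$f_{i,n}(z)=\sqrt n\,\{\varphi_i(\theta+z/\sqrt n)-\varphi_i(\theta)\}.$$

These functions are convex and $\Lambda$-Lipschitz, and they vanish at zero. By (2.4) and (2.5),

$$\sqrt n\,\{\ell_k-\varphi(\theta)\}=f_{1,n}^-(Y_0,Y_k)-f_{2,n}^+(Y_0,Y_k).\tag{6.1}$$

We repeatedly use the following fact. A sequence of functions on $\mathbb B$ that vanish at zero and share a Lipschitz constant has a pointwise convergent subsequence, by a diagonal argument on a countable dense set. Pointwise convergence $h_n\to h$ of such functions implies $h_n(z_n)\to h(z)$ whenever $z_n\to z$. The extended continuous mapping theorem therefore applies to them.

*Part (a).* The rate follows from (6.1), the Lipschitz property and Proposition 2.2.

For the level, write $g_{i,n}$ for the subgradients in Assumption 2.3. Their norms are at most $\Lambda$. Start from a subsequence along which the error probability converges to its upper limit. Pass to a further subsequence along which $f_{i,n}\to f_i$ and $g_{i,n}\to g_i$ pointwise.

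Then $f_i$ is convex and $\Lambda$-Lipschitz, and $g_i$ is a subgradient of $f_i$ at zero. Since $\mathbb E\|G\|^2<\infty$, dominated convergence gives $\operatorname{Var}\langle g_1-g_2,G\rangle>0$.

By Proposition 2.2, the variables (6.1) converge jointly in distribution to

$$A_k=f_1^-(G_0,G_k)-f_2^+(G_0,G_k).$$

The set of vectors with at least $m-r$ nonnegative coordinates is closed. The portmanteau theorem and Lemma 6.1 give

$$
\begin{aligned}
\limsup_n\mathbb P\big(L>\varphi(\theta)\big)
&\le\mathbb P\big(A_k\ge0\text{ for at least }m-r\text{ indices }k\big)\\
&\le\mathbb P\big(S(G_0)>S(G_k)\text{ for at least }m-r\text{ indices }k\big).
\end{aligned}
$$

The last probability is at most $\alpha$, by the counting argument in the proof of Theorem 2.1.

*Part (b).* Fix $t>0$. For $n^{-1/2}\le t$, convexity gives

$$f_{i,n}(z)\le\frac{\varphi_i(\theta+tz)-\varphi_i(\theta)}{t}.$$

Letting $n\to\infty$ and then $t\downarrow0$ yields $\limsup_nf_{i,n}(z)\le\langle\varphi_i'(\theta_0),z\rangle$. The inequality $f_{i,n}(z)\ge-f_{i,n}(-z)$ gives the matching lower limit.

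Thus $f_{i,n}$ converges pointwise to the linear functional $\varphi_i'(\theta_0)$. Consequently, $\sqrt n\{\ell_k-\varphi(\theta)\}$ and $\sqrt n\{u_k-\varphi(\theta)\}$ converge jointly over $k$ to the common limit $\langle\varphi'(\theta_0),G_0-G_k\rangle$. Taking order statistics proves the convergence. The error probabilities follow because the rank of $N_0$ is uniform.

*Part (c).* The rescaled scores

$$S_n(z)=f_{1,n}(z)+\frac{f_{1,n}(z)+f_{1,n}(-z)}{s_n-2}-\langle g_{2,n},z\rangle$$

are $4\Lambda$-Lipschitz and vanish at zero. Every subsequence thus has a further subsequence along which they converge pointwise to some function $S$.

By (2.8), the event in question implies $S_n(Y_0)-S_n(Y_k)\ge\varepsilon$ for at least $m-r$ indices $k$. This is a closed condition. Its upper limiting probability is at most the probability that $S(G_0)>S(G_k)$ for at least $m-r$ indices, which is at most $\alpha$.

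*Part (d).* Write $f_n=f_{1,n}$ and $t_n=s_n/\sqrt n$. By (2.4), the variable (6.1) equals

$$\frac{s_n-1}{s_n-2}\left[f_n(Y_0)-\frac{\varphi\big(\theta+t_n(Y_k+Y_0/s_n)\big)-\varphi(\theta)}{t_n}\right]-\frac{f_n(Y_0-s_nY_k)}{s_n(s_n-2)}.$$

The last term is $O_{\mathbb P}(1/s_n)$. Both difference quotients in the brackets are $\Lambda$-Lipschitz functions that converge pointwise to $\varphi'(\theta;\cdot)$. The joint limit is therefore

$$\big(\varphi'(\theta;G_0)-\varphi'(\theta;G_k)\big)_{k=1}^K.$$

The variables $\varphi'(\theta;G_k)$ are iid with a continuous law. The probability that the one with $k=0$ is among the $r$ largest is $r/m$. $\square$

### 6.3 Proof of Theorem 2.3

We use the following case of Proposition 2.1 of Chernozhukov, Chetverikov and Kato (2017). Let $\xi_1,\dots,\xi_n$ be independent centered vectors in $\mathbb R^d$ with uniformly bounded coordinates. Suppose that the coordinate variances of $n^{-1/2}\sum_t\xi_t$ are bounded away from zero. Then the law of this sum differs from the Gaussian law with the same covariance by $O(\{\log^7(dn)/n\}^{1/6})$, uniformly over hyperrectangles.

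Consider any sequence of models satisfying the conditions of the theorem. As in Proposition 2.2,

$$Y_k=\sqrt nZ_k=n^{-1/2}\sum_{t=1}^nh_k(t)(X_t-\theta),$$

where $|h_k(t)|\le\sqrt m$ and $n^{-1}\sum_th_k(t)h_l(t)=\mathbf 1\{k=l\}$. For suitable constants $c_{jl}$, the rescaled score is

$$T_k:=(s-2)\sqrt n\,S(Z_k)=\max_{j,l\le p}\big\{(s-1)Y_{k,j}-Y_{k,l}+c_{jl}\big\}.$$

Each of the $mp^2$ linear forms appearing here has standard deviation at least $b$. The event $\{T_k\le t_k\text{ for all }k\}$ is a hyperrectangle in these forms. Their Gaussian counterparts are iid across $k$. Hence

$$\sup_{t_0,\dots,t_K}\Big|\mathbb P(T_0\le t_0,\dots,T_K\le t_K)-\prod_{k=0}^KF_n(t_k)\Big|\to0,$$

where $F_n$ is the distribution function of a maximum of finitely many nondegenerate normal variables.

Since $F_n$ is continuous, $(F_n(T_k))_{k=0}^K$ converges in distribution to a vector of independent uniform variables. By (2.8), $L>\varphi(\theta)$ implies $F_n(T_0)\ge F_n(T_k)$ for at least $m-r$ indices $k\ge1$. This closed condition has probability $\alpha$ under the limit law, which proves the bound for $L$.

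Let $j^*$ maximize $\theta_j$. Then $u_k\ge\varphi(\theta)+Z_{0,j^*}-Z_{k,j^*}$. The bound for $U$ follows from the Lindeberg central limit theorem for the $m$ variables $Y_{k,j^*}$.

It remains to bound the length. Take $g_1$ to be the $j^*$th coordinate functional, so that

$$R_1(w)=\max_j\big\{w_j-w_{j^*}-(\varphi(\theta)-\theta_j)\big\}.$$

By Hoeffding's inequality and a union bound, we can choose $C$ so that, with probability tending to one, every point $w$ in the definition of $M$ satisfies $2\|w\|_\infty\le C\sqrt{\log(pn)/n}$. On this event, only the $q$ indices specified in the theorem can attain the maximum in $R_1(w)$. Applying Hoeffding's inequality to those coordinates gives $M=O_{\mathbb P}(\sqrt{\log(2q)/n})$.

Finally, $L^o-\varphi(\theta)$ and $U^o-\varphi(\theta)$ are $O_{\mathbb P}(n^{-1/2})$, so Proposition 2.3 completes the proof. $\square$
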